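\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Letting Edits Reach the Seed\\
{\large A Short Proof That Efficient Edit Codes Meet the Gilbert--Varshamov Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\normalsize
Gabrys, Singhvi, and Yaakobi proved that, for fixed $t$, binary codes of length $n$
can correct $t$ insertions, deletions, and substitutions with redundancy
$2t\log_2n+O_t(1)$ and with deterministic polynomial-time construction, encoding,
and decoding. We give a simpler proof. A codeword consists of a payload, a seed, and
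an explicit polynomial hash, with a constant number of short markers inserted. The
analysis is one count of error patterns, one count of polynomial roots, and a union
bound. It needs no conditional expectations, no counting of solutions to linear
systems, no prefix encoder, and no inner code.
\end{abstract}

\section{Introduction}

When a bit is deleted from a word, every later bit changes position. A checksum
can help the receiver undo the damage, but the checksum crosses the same channel and
may itself be shifted or altered. In the most economical known codes based on
appended checksums, guarding the checksum is the only cost that exceeds the
classical counting bound by more than a constant.

That bound goes back to Levenshtein~\cite{Lev66}. For a fixed number $t$ of edits,
a greedy search through all binary words of length $n$ yields a code with
redundancy $2t\log_2n+O_t(1)$. For one edit, variants of the Varshamov--Tenengolts
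codes are efficient and do better~\cite{VT65,Lev66}. For general $t$, efficient
codes with logarithmic redundancy came half a century later, in the work of
Brakensiek, Guruswami, and Zbarsky~\cite{BGZ18}. Sima, Gabrys, and Bruck lowered
the coefficient of $\log_2n$ to $4t$~\cite{SGB20}, and Guruswami and H{\aa}stad
reached the greedy coefficient for two deletions~\cite{GH21}.

The gap closed in 2026. Bui, Hagiwara, Vu, and Wang~\cite{BHVW26} and Xie and
Chen~\cite{XC26} gave efficient codes with redundancy
$2t\log_2n+O_t(\log\log n)$. Both append a seed and a hash value and protect them
with an inner edit-correcting code. En Gad showed that, if efficiency is not
required, $(2t-1)\log_2n+O_t(\log\log n)$ suffices for $t\ge2$~\cite{EG26}.
Gabrys, Singhvi, and Yaakobi~\cite{GSY26} attained $2t\log_2n+O_t(1)$ efficiently,
and theirs is the only proof of this bound that we know. They abandon the appended
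hash. Instead they derandomize a random linear map and encode into one of its
cosets, guided throughout by exact counts over exponentially large sets. This
raises a question.

\begin{problem}
Can redundancy $2t\log_2n+O_t(1)$ be reached efficiently just by appending a seed
and an explicit hash value to the data?
\end{problem}

We show that it can, by leaving out the inner code. A constant number of markers
makes the damage to the seed and hash value additive and sparse, and a suitable
hash detects additive damage even to its own seed.

Section~\ref{sec:result} states the theorem and relates the proof to earlier work.
Section~\ref{sec:prelim} introduces the markers and counts error patterns.
Section~\ref{sec:construction} defines the code and completes the proof.
Section~\ref{sec:example} gives an example, and Section~\ref{sec:conclusion} lists
open questions.

\section{Our Result: From Seeded Hashing to an Efficient Code}\label{sec:result}

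\subsection{Error model and the greedy bound}

An \textbf{\emph{edit}} inserts, deletes, or substitutes one bit. Two distinct words
of length $n$ are \textbf{\emph{confusable}} if at most $2t$ edits turn one into the
other. A code $\mathcal C\subseteq\F_2^n$ \emph{corrects $t$ edits} if no word can
be reached from two different codewords by at most $t$ edits each. Since every edit
can be undone by an edit, this holds whenever $\mathcal C$ has no confusable pair.
The \emph{redundancy} of $\mathcal C$ is $n-\log_2|\mathcal C|$.

Each word is confusable with $O_t(n^{2t})$ others. Choosing codewords greedily
therefore gives redundancy $2t\log_2n+O_t(1)$, in exponential time. This is the
Gilbert--Varshamov bound for edits.

\subsection{From a seeded hash to a code}

Our codewords consist of a long \emph{payload} $v$ followed by a short \emph{tag},
which holds a seed $s$ and a hash value $h(v,s)$. The tag is cut into $O_t(1)$
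pieces, and a marker precedes each piece. Section~\ref{sec:prelim} shows that
passing to a confusable word of this shape changes the payload and adds a vector to
the tag, according to one of $O_t(n^{2t})$ patterns. The point is that \emph{the
list of patterns does not depend on the tag}, so we can take a union bound over the
list while the seed is random. The construction then has three parts.

\begin{enumerate}
\item \textbf{Part 1: Define the tag (Section~\ref{sec:tag}).} Give a hash that
detects any fixed pattern for almost all seeds.
\item \textbf{Part 2: Count the good seeds (Section~\ref{sec:good}).} Deduce that,
for every payload, at least half the seeds leave no ambiguity.
\item \textbf{Part 3: Index the good seeds (Section~\ref{sec:index}).} List these
seeds and let the message select one, so that the seed costs one redundant bit.
\end{enumerate}

The outcome is the main theorem of~\cite{GSY26}. The last sentence below is an
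additional property of our code.

\begin{theorem}[Main result]\label{thm:main}
Fix an integer $t\ge1$. For all sufficiently large $n$, some code
$\mathcal C\subseteq\F_2^n$ corrects $t$ edits and satisfies
\[
 n-\log_2|\mathcal C|\le2t\log_2n+O_t(1).
\]
Deterministic algorithms running in time polynomial in $n$ construct its
parameters, encode a message, and recover the message after any $t$ or fewer edits.
All but $O_t(\log n)$ of the message bits appear unchanged at the start of the
codeword.
\end{theorem}

\subsection{Comparison with earlier proofs and an extension}\label{sec:comparison}

Gabrys, Singhvi, and Yaakobi~\cite{GSY26} find a coset of a linear code in which at
least half the words are confusable with no other word of the coset. The coset is
exponentially large, so neither the search for it nor the encoder can inspect its
words. They therefore express edits as affine maps, count collisions by Gaussian
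elimination, choose a matrix by conditional expectations, search for a syndrome,
and encode bit by bit using signed lower bounds on numbers of completions.

We keep their idea of using only those words that pass a check and are confusable
with no other word that passes it. We also keep the exhaustive-search decoder.
However, our guarantee of one half holds separately for each payload, within a set
of polynomial size that the encoder can simply list. None of the five steps just
named is needed.

The ingredients have the following sources. Carrying message bits in the choice of
a good seed is the \emph{seed recycling} of Bui, Hagiwara, Vu, and
Wang~\cite{BHVW26}. It also appears in~\cite{XC26}, and both papers relate it to
Kuhn's multicolorings~\cite{Kuhn09}. Hashing by evaluating a polynomial,
multiplying by a second seed, and truncating also follows~\cite{BHVW26}. There the
inner code adds at least a $2t\log_2\log_2n$ term to the redundancy bound. Hashes
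that detect additive changes to their own seed are the \emph{algebraic manipulation
detection codes} of Cramer, Dodis, Fehr, Padr\'o, and Wichs~\cite{CDFPW08}, and
Lemma~\ref{lem:hash} adapts their device of an extra leading monomial. Guruswami
and Smith~\cite{GS16} used such codes to discard false decoding candidates on
additive channels. Markers go back to Sellers~\cite{Sel62}, and Abu-Sini and
Heckel~\cite{AH26} place them at logarithmic spacing within the redundant part of a
codeword. Our contribution is to connect these tools through
Lemma~\ref{lem:patterns}, which makes the inner code unnecessary. The proof invokes
no result from these papers.

The simplicity has a price. Our encoder searches exhaustively and takes time
$n^{8t+4+o(1)}$, which is slower than the encoders of~\cite{GSY26,BHVW26}. We also
use the locality of edits, whereas the method of~\cite{GSY26} extends to general
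families of affine error maps. On the other hand, our proof works over every fixed
alphabet (Remark~\ref{rem:alphabet}), where it replaces the $O(\log\log n)$ term
of~\cite{XC26} by a constant.

\section{Preliminaries: Markers and Additive Error Patterns}\label{sec:prelim}

Juxtaposition denotes concatenation, and binary vectors are added modulo two.

\subsection{Framed words}

The number $r$ of pieces, the bound $M$ on the number of patterns, the hash length
$b$, and the length $m$ of a field element are
\[
 r=20t,\qquad M=2^t\bigl((r+4)n\bigr)^{2t},\qquad
 b=\lceil\log_2(4M)\rceil,\qquad m=b+\lceil\log_2(2n)\rceil.
\]
Tags and payloads have lengths
\[
 L=3m+b\qquad\text{and}\qquad k=n-L-r(2t+1),
\]
respectively. Note that $b=2t\log_2n+O_t(1)$ and $L=(8t+3)\log_2n+O_t(1)$. We take
$n$ large enough that $k\ge1$ and $\lceil L/r\rceil\le\log_2n$.

Cut every tag $u\in\F_2^L$, at the same fixed places, into \emph{pieces}
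$u^{(1)},\ldots,u^{(r)}$ of at most $\log_2n$ bits each. Let $\mu=0^t10^t$ be the
\emph{marker}. The \textbf{\emph{framed word}} with payload $v\in\F_2^k$ and tag $u$
is
\[
 [v,u]=v\;\mu u^{(1)}\;\mu u^{(2)}\cdots\mu u^{(r)}\in\F_2^n.
\]

\subsection{The counting lemma}

For a payload $v$, define its set of \textbf{\emph{patterns}} by
\[
 E_v=\bigl\{(v',u+u'):\ v'\in\F_2^k,\ u,u'\in\F_2^L,\
 [v,u]\text{ and }[v',u']\text{ are confusable}\bigr\}.
\]
Here $u$ ranges over all tags, so $E_v$ depends only on $v$. Confusable words are
distinct, so $(v,0)\notin E_v$.

\begin{lemma}[Counting patterns]\label{lem:patterns}
For every payload $v$, we have $|E_v|\le M$.
\end{lemma}
\begin{proof}
Suppose that at most $2t$ edits turn $x=[v,u]$ into $x'=[v',u']$. The lengths are
equal, so there are equally many insertions and deletions, hence at most $t$ of
each. Thus no surviving bit moves by more than $t$ positions. Divide $x$ into the
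segments $v,\mu u^{(1)},\ldots,\mu u^{(r)}$, and regard each edit as acting on one
segment. An insertion between two segments acts on the left one.

If the segment $\mu u^{(i)}$ receives no edit, it appears intact in $x'$, displaced
by at most $t$ positions. The $1$ of its marker therefore lands inside the $i$th
marker of $x'$. The only $1$ of that marker is at its center, so the displacement
is zero. Hence the $i$th pieces of $u$ and $u'$ agree.

Now let $j$ be the number of edits acting on the segment $v$.
\begin{itemize}
\item \textbf{The tag.} By the previous paragraph, $u+u'$ vanishes outside at most
$2t-j$ pieces. There are $r$ pieces, each with at most $n$ values including zero.
This leaves at most $(rn)^{2t-j}$ possibilities for $u+u'$.
\item \textbf{The payload.} The length $p$ of the first segment always satisfies
$p\le k+t<n$, so each of its edits has at most $p+p+2(p+1)\le4n$ outcomes. The
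edited segment is a prefix of $x'$ of length at least $k-t$, so it determines all
but at most $t$ bits of $v'$. This leaves at most $2^t(4n)^j$ possibilities
for $v'$.
\end{itemize}
Neither list of possibilities depends on $u$. Therefore
\[
 |E_v|\le\sum_{j=0}^{2t}2^t(4n)^j(rn)^{2t-j}\le2^t(4n+rn)^{2t}=M.\qedhere
\]
\end{proof}

\section{The construction}\label{sec:construction}

\subsection{Part 1: Defining the tag}\label{sec:tag}

Let $q=2^m$. Identify $\F_q$ with $\F_2^m$ by a basis, and let
$\pi:\F_q\to\F_2^b$ be the linear map that keeps the first $b$ coordinates. For a
payload $v$ and a \emph{seed} $s=(\alpha,\gamma,\lambda)\in\F_q^3$, put
\[
 P_v(Z)=Z^{2n+1}+\sum_{i=1}^kv_iZ^i,
 \qquad
 h(v,s)=\pi\bigl(\lambda\,(P_v(\alpha)+\gamma)\bigr).
\]
The corresponding tag is $\tau(v,s)=(s,h(v,s))\in\F_2^L$. A word is
\textbf{\emph{valid}} if it equals $[v,\tau(v,s)]$ for some $v$ and $s$. Both $v$
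and $s$ can be read from fixed positions of such a word.

\begin{lemma}[Detecting a fixed pattern]\label{lem:hash}
Fix $v,v'\in\F_2^k$ and $e\in\F_2^L$ with $(v',e)\ne(v,0)$. For a uniformly random
seed $s$,
\[
 \Pr\bigl(\,[v',\tau(v,s)+e]\text{ is valid}\,\bigr)\le2\cdot2^{-b}.
\]
\end{lemma}
\begin{proof}
Write $e=(\alpha_0,\gamma_0,\lambda_0,\eta)$ with $\eta\in\F_2^b$, and let
\[
 Q(Z)=P_{v'}(Z+\alpha_0)+P_v(Z)+\gamma_0.
\]
The leading terms cancel, so $Q$ has degree at most $2n$. The word in question is
valid exactly when $\pi(D)=\eta$, where
\begin{align*}
 D&=(\lambda+\lambda_0)\bigl(P_{v'}(\alpha+\alpha_0)+\gamma+\gamma_0\bigr)
    +\lambda\bigl(P_v(\alpha)+\gamma\bigr)\\
  &=\lambda\,Q(\alpha)+\lambda_0\bigl(P_{v'}(\alpha+\alpha_0)+\gamma+\gamma_0\bigr).
\end{align*}
A uniform $D\in\F_q$ satisfies $\pi(D)=\eta$ with probability $2^{-b}$. There are
three cases.
\begin{itemize}
\item \textbf{$\lambda_0\ne0$.} For fixed $\alpha$ and $\lambda$, the random
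$\gamma$ makes $D$ uniform. The probability is $2^{-b}$.
\item \textbf{$\lambda_0=0$ and $Q$ is a nonzero polynomial.} We have $Q(\alpha)=0$
with probability at most $2n/q\le2^{-b}$. For every other $\alpha$, the random
$\lambda$ makes $D=\lambda Q(\alpha)$ uniform. The probability is at most
$2\cdot2^{-b}$.
\item \textbf{$\lambda_0=0$ and $Q$ is the zero polynomial.} Since $k<2n$, the
coefficient of $Z^{2n}$ in $Q$ is $(2n+1)\alpha_0=\alpha_0$, so $\alpha_0=0$. Then
$Q=\gamma_0+\sum_i(v_i+v'_i)Z^i$, so $\gamma_0=0$ and $v'=v$. The hypothesis now
forces $\eta\ne0$, while $D=0$. The probability is zero.\qedhere
\end{itemize}
\end{proof}

\subsection{Part 2: Counting the good seeds}\label{sec:good}

A seed $s$ is \textbf{\emph{good}} for $v$ if no valid word is confusable with
$[v,\tau(v,s)]$.

\begin{lemma}[Half the seeds are good]\label{lem:good}
Every payload has at least $q^3/2=2^{3m-1}$ good seeds.
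\end{lemma}
\begin{proof}
If $s$ is not good for $v$, then $[v',\tau(v,s)+e]$ is valid for some
$(v',e)\in E_v$. The set $E_v$ does not depend on $s$ and does not contain $(v,0)$.
By Lemmas~\ref{lem:patterns} and~\ref{lem:hash} and a union bound, a random seed
fails to be good with probability at most $2M\cdot2^{-b}\le1/2$.
\end{proof}

\subsection{Part 3: Indexing the good seeds}\label{sec:index}

Read a message of $k+3m-1$ bits as a payload $v\in\F_2^k$ and an index
$i\in\{1,\ldots,2^{3m-1}\}$.
\begin{itemize}
\item \textbf{Encoding.} Let $s$ be the $i$th good seed for $v$ in lexicographic
order, which exists by Lemma~\ref{lem:good}. Output $[v,\tau(v,s)]$.
\item \textbf{Decoding.} Find a valid word within $t$ edits of the received word.
Read off $v$ and $s$, and output $v$ together with the rank of $s$ among the good
seeds for $v$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
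Let $\mathcal C$ be the image of the encoder, and let $y$ arise from a codeword $x$
by at most $t$ edits. Then $x$ is a valid word within $t$ edits of $y$. A second
such word would be confusable with $x$, which is impossible because the seed of $x$
is good. The decoder therefore finds $x$ and returns the encoded message. In
particular, $\mathcal C$ corrects $t$ edits and has $2^{k+3m-1}$ words, so
\[
 n-\log_2|\mathcal C|=b+r(2t+1)+1=2t\log_2n+O_t(1).
\]
Only the $3m-1=O_t(\log n)$ index bits are not copied into the codeword.

For the running time, note that $q=O_t(n^{2t+1})$. The only setup is to find an
irreducible binary polynomial of degree $m$, and exhaustive search with trial
division does this in time polynomial in $q$. Testing whether a word is valid takes
$O(n)$ field operations. To list the good seeds for $v$, apply this test, for each
of the $q^3$ seeds $s$, to the $O_t(n^{2t})$ words confusable with $[v,\tau(v,s)]$.
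The decoder also tests the $O_t(n^t)$ words within $t$ edits of $y$. Encoding and
decoding are thus deterministic and take $O_t(n^{8t+4})$ operations on
$O_t(\log n)$-bit values.
\end{proof}

\begin{remark}[Other alphabets]\label{rem:alphabet}
For a fixed alphabet $\{0,\ldots,A-1\}$ with $A\ge2$, keep the same markers and
binary tags. Write each piece in base $A$, which loses less than one symbol per
piece, and let the payload fill the remaining positions. Define $P_v$ through any
fixed injection of the alphabet into $\F_q$. In Lemma~\ref{lem:patterns}, the
payload count becomes $A^t(2An)^j$, so we take $M=A^t((r+2A)n)^{2t}$. The rest of
the proof is unchanged. The redundancy is at most
$(b+1)/\log_2A+r(2t+2)=2t\log_An+O_{A,t}(1)$ symbols.
\end{remark}

\section{Example}\label{sec:example}

Let $t=1$, so that $\mu=010$. To see why markers are used, suppose they were
absent. Deleting the first bit of the tag and appending a zero would add
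\[
 (u_1+u_2,\ \ldots,\ u_{L-1}+u_L,\ u_L)
\]
to the tag $u$. This vector takes all $2^L$ values as $u$ varies, far too many for
the union bound.

Now consider a toy framed word with payload $1101$ and two pieces, $110$ and $011$.
We delete the first bit of the first piece and insert a $1$ further on. The marker
positions are underlined.
\begin{center}
\begin{tabular}{lcc}
\hline
 & Word & Vector added to the tag\\
\hline
Original
 & $1101\ \underline{010}\ 110\ \underline{010}\ 011$ & \\
Insertion at the end of piece 1
 & $1101\ \underline{010}\ 101\ \underline{010}\ 011$ & $011\ 000$\\
Insertion at the end of piece 2
 & $1101\ \underline{010}\ 100\ \underline{100}\ 111$ & not a framed word\\
\hline
\end{tabular}
\end{center}
In the second row the shift stays inside one piece, and the resulting pattern is
counted by Lemma~\ref{lem:patterns}. In the third row the shift crosses a marker,
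so the result is invalid whatever its hash value.

For the actual parameters at $n=1024$, we have $r=20$, $b=33$, $m=44$, $L=165$, and
$k=799$. Each piece can be given at most $9$ bits. A codeword carries $799$ message
bits in its payload and $131$ in its choice of seed. Its $94$ redundant bits
consist of $33$ hash bits, $60$ marker bits, and one bit lost by using only half
the seeds.

\section{Conclusion}\label{sec:conclusion}

An explicit appended hash suffices to meet the Gilbert--Varshamov bound for a fixed
number of edits, up to an additive constant. With markers in place, an edit in the
tag contributes a factor $O_t(n)$ to the number of patterns, just as an edit in the
payload does, and a single union bound handles both.

Two questions are left open. The first is whether the good seeds can be indexed
much faster than by listing them. The second is whether the existence bound of
En Gad~\cite{EG26} can also be made to hold separately for each payload. With
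polynomially many seeds and an efficient test for goodness, this would give
efficient codes beyond the Gilbert--Varshamov bound.

\end{document}
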